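# A short proof of McDuff's theorem on Hamiltonian circle actions with four fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff proved that each of Tolman's two exceptional sets of fixed point data is realized by a unique Hamiltonian $S^1$-manifold, and she determined its invariant complex structures. We give a shorter proof of the whole theorem. For uniqueness, the flow of a Liouville form with a pole along an invariant hypersurface extends an isomorphism through the regular levels and across a critical level in one step. This replaces inflation, Seiberg–Witten theory and the rigidity theorem for the reduced spaces. The complex structures are classified by the pole orders of polynomials on the open Białynicki-Birula cell.

## 1. Introduction

Let $\ell\in\{4,5\}$. A closed connected six-dimensional Hamiltonian $S^1$-manifold has **type $\ell$** if it has exactly four fixed points $p_0,\dots,p_3$, with weights
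$$(1,2,3),\qquad(-1,1,\ell),\qquad(1,-1,-\ell),\qquad(-1,-2,-3).$$
These are the two exceptional cases in Tolman's classification [T] of the fixed point data of such manifolds with $b_2=1$.

**Theorem** (McDuff [McD, Theorem 1.1]).

1. *A manifold of type $\ell$ exists. Any two are equivariantly symplectomorphic after rescaling the symplectic form.*
2. *It admits an invariant complex structure. This structure is unique if $\ell=4$. If $\ell=5$, the structures are classified by a parameter $\sigma\in\mathbb{CP}^1\setminus\{0,1,\infty\}$.*

As in [McD], the complex structures are Kähler and are counted up to equivariant biholomorphism.

### Previous work

The examples are the Fano threefolds $V_5$ and $V_{22}$ [IP, MU]. The threefolds $V_{22}$ with a $\mathbb C^*$-action were found by Prokhorov [P] and studied in [D, DKK, KPS]. Kuznetsov and Prokhorov [KP] parametrized them by a thrice-punctured line, using Sarkisov links and Hilbert schemes of lines and conics.

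The only proof of symplectic uniqueness that I know is McDuff's. Following González [Go], she deduces it from rigidity of the middle reduced spaces. Rigidity comprises uniqueness of cohomologous symplectic forms, "deformation implies isotopy", and connectedness of symplectomorphism groups. Her argument uses relative inflation along curves supplied by Seiberg–Witten theory. Kessler and Wardenski [KW] have since corrected González's general scheme, but they treat semifree actions and still assume rigidity. Li's new proof [L] of Tolman's classification refers to [McD] for existence and uniqueness.

### What is new

The statement is known, and the contribution is the proof.

* **Symplectic uniqueness (§§5–7).** An elementary extension result, Proposition 2, replaces the rigidity theorem and the analysis of the critical reduced spaces. We never determine the diffeomorphism type, symplectic cone or symplectomorphism group of a middle reduced space. We only move one exceptional curve in it.
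* **Complex structures (§4).** The classification follows from the fact that a nonconstant function on a compact variety has a pole, applied to six polynomials. No theory of Fano threefolds is used.

Several ideas are borrowed. Liouville forms with poles along a divisor come from Biran [Bi] and Opshtein [O], and scaling towards a fixed point from Karshon and Tolman [KT]. Following curves in the resolution of a reduced space is McDuff's idea. For existence we use Mukai's nets of alternating forms [Mu] in Donaldson's invariant form [D, §5], and verify the required properties directly.

### Results used

We use the Darboux, Moser and symplectic neighbourhood theorems, in their equivariant or orbifold forms and with parameters. We also use localization, Kirwan surjectivity [Ki], Kodaira's embedding theorem and the Białynicki-Birula decomposition [BB]. The low-dimensional inputs are the following.

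**(J)** The basic theory of $J$-holomorphic spheres for tame $J$ on a closed symplectic four-manifold [MS]:

* Gromov compactness and positivity of intersections hold.
* A simple sphere in class $A$ has $A^2\ge c_1(A)-2$, with equality exactly when it is embedded.
* An embedded sphere with $A^2=-1$ is regular.
* For generic $J$, and along a generic path, no simple sphere with $c_1\le0$ meets the open set on which $J$ is allowed to vary.

**(G)** The group of compactly supported symplectomorphisms of $\mathbb R^4$ is connected [Gr], [MS, §9.5]. By scaling, the same holds for an open ellipsoid.

**(S)** The orientation-preserving diffeomorphism group of a two-sphere with at most two cone points, of different orders, is connected. This is a standard consequence of Smale's theorem [Sm].

No result of [McD] is used.

## 2. Conventions

Let $S^1=\mathbb R/\mathbb Z$ act with generator $X$, and let $\iota_X\omega=-dH$. An *isomorphism* is an equivariant symplectomorphism preserving $H$. The linear model $\mathbb C^n(k_1,\dots,k_n)$ has
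$$\omega=\sum d\rho_j\wedge d\theta_j,\qquad H=\text{const}+\sum k_j\rho_j,\qquad \rho_j=\pi|z_j|^2,\quad\theta_j=\tfrac1{2\pi}\arg z_j .$$

Let $M$ have type $\ell$. Then $H$ is a Morse function with indices $0,2,4,6$, so $M$ has the additive cohomology of $\mathbb{CP}^3$. The equivariant first Chern class is therefore a combination of the equivariant symplectic class and a constant class. Its values at the fixed points are the weight sums $6,\ell,-\ell,-6$. After rescaling $\omega$ and translating $H$, we may and do assume
$$[\omega]=c_1(M),\qquad H(p_0),\dots,H(p_3)=-6,\,-\ell,\,\ell,\,6 .$$

Localization gives $c_1^3=2(36-\ell^2)$. The gradient sphere from $p_0$ to $p_1$ generates $H_2(M;\mathbb Z)$ and has area $6-\ell$. So the positive generator of $H^2(M;\mathbb Z)$ has cube $5$ if $\ell=4$, and $22$ if $\ell=5$. Thus the weights determine the critical values and cohomology rings listed in [McD].

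Reversing the action and the sign of $H$ gives another manifold of type $\ell$.

## 3. Existence

Put $n=\ell-2$. Let $\mathbb C^{2n+1}$ have basis $e_{-n},\dots,e_n$, dual basis $e^i$, and action $t\cdot e_i=t^{-i}e_i$. For $\sigma\in\mathbb C\setminus\{0,1\}$ put
$$\begin{aligned}
B_1&=e^1\wedge e^0+e^2\wedge e^{-1}+e^3\wedge e^{-2},\\
B_0&=e^1\wedge e^{-1}+e^2\wedge e^{-2}+\sigma\,e^3\wedge e^{-3},\\
B_{-1}&=e^0\wedge e^{-1}+e^1\wedge e^{-2}+e^2\wedge e^{-3}.
\end{aligned}$$
If $n=2$, omit the last term of each form. Let $M_\sigma\subset\operatorname{Gr}(n,2n+1)$ consist of the subspaces isotropic for all three forms. It is $\mathbb C^*$-invariant.

Its fixed points are the coordinate subspaces whose indices satisfy $|i+j|\ge2$ for $i\ne j$. The index sets are $\{1,2,3\}$, $\{0,2,3\}$ and their negatives, with $3$ omitted if $n=2$. The involution $e_i\leftrightarrow e_{-i}$ preserves $M_\sigma$ and reverses the action, so we need only examine the first two.

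Near $\{1,2,3\}$, use the basis $v_i=e_i+a_ie_0+b_ie_{-1}+c_ie_{-2}+d_ie_{-3}$. The coefficient of $e_j$ in $v_i$ has weight $i-j$. The equations of $M_\sigma$ are:

| | $(v_1,v_2)$ | $(v_1,v_3)$ | $(v_2,v_3)$ |
|---|---|---|---|
| $B_1$ | $a_2-b_1$ | $a_3-c_1$ | $b_3-c_2$ |
| $B_0$ | $b_2-c_1$ | $b_3-\sigma d_1$ | $c_3-\sigma d_2$ |
| $B_{-1}$ | $c_2-d_1+a_1b_2-a_2b_1$ | $c_3+a_1b_3-a_3b_1$ | $d_3+a_2b_3-a_3b_2$ |

Since $\sigma\ne0,1$, they define a graph over the coordinates $a_1,a_2,a_3$, of weights $1,2,3$.

Near $\{0,2,3\}$, use $v_i=e_i+a_ie_1+b_ie_{-1}+c_ie_{-2}+d_ie_{-3}$. The linear parts of the equations are:

| | $(v_0,v_2)$ | $(v_0,v_3)$ | $(v_2,v_3)$ |
|---|---|---|---|
| $B_1$ | $-a_2-b_0$ | $-a_3-c_0$ | $b_3-c_2$ |
| $B_0$ | $-c_0$ | $-\sigma d_0$ | $c_3-\sigma d_2$ |
| $B_{-1}$ | $b_2-d_0$ | $b_3$ | $d_3$ |

They are independent and leave $a_0,a_2,d_2$ free, of weights $-1,1,5$.

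If $n=2$, keep only the first column of equations in each table and delete the $d_i$. The free coordinates are then $a_1,a_2,b_2$, of weights $1,2,3$, and $a_0,a_2,c_2$, of weights $-1,1,4$.

The locus in $M_\sigma$ where the equations fail to be transverse is closed and invariant. It contains no fixed point, so it is empty. With the Fubini–Study form, $M_\sigma$ is therefore a Kähler Hamiltonian $S^1$-manifold with the required weights. It is connected because $H$ has only one local minimum.

## 4. The complex structures

Let $M$ be a Kähler manifold of type $\ell$ with holomorphic action. Since $c_1=[\omega]$, it is projective, and the action extends to an algebraic $\mathbb C^*$-action.

The Białynicki-Birula cell of $p_0$ is $\mathbb C^3$, with coordinates $x,y,z$ of degrees $1,2,3$. Its complement is an irreducible divisor $\Delta$, the closure of the cell of $p_1$. Since $b_2=1$, this divisor is ample, so
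$$M=\operatorname{Proj}\bigoplus_{k\ge0}\{f\in\mathbb C[x,y,z]: f\text{ has a pole of order at most }k\text{ along }\Delta\}.$$
Thus **the pole orders of weighted homogeneous polynomials determine $M$ equivariantly.**

**Pole orders.** Choose holomorphic coordinates $(w,u,v)$ at $p_1$, of weights $(-1,1,\ell)$, on a polydisc containing $(1,0,0)$. Then $\{w=0\}$ is an open piece of $\Delta$. The point $(1,0,0)$ flows down to $p_0$, so it lies in the open cell.

A homogeneous polynomial $f$ of degree $d$, written in these coordinates, satisfies
$$f(w,u,v)=w^{-d}f(1,wu,w^\ell v).$$
Let $\nu(f)$ be the weighted order of vanishing of $f$ on the slice $\{w=1\}$, where $\nu(u)=1$ and $\nu(v)=\ell$. The pole order of $f$ is then $d-\nu(f)$. A nonconstant function on $M$ must have a pole, so
$$\nu(f)<d\qquad\text{for every nonzero homogeneous }f\text{ of degree }d>0.\tag{1}$$

**Normal form.** By (1), $x$ does not vanish at the origin of the slice. Hence $y/x^2$ and $z/x^3$ are local coordinates on the slice, and we may compute $\nu$ by setting $x=1$. Subtract multiples of $x^2$ from $y$ and of $x^3$ from $z$ so that both vanish at the origin.

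By (1), $\nu(y)=1$. So the curve $\{v=0\}$ is a graph
$$z=\gamma(y)=\gamma_1y+\gamma_2y^2+\cdots.$$
Since $z-\gamma(y)$ is a unit times $v$, the function $\nu$ is also the weighted order in the coordinates $(y,z-\gamma(y))$, with weights $(1,\ell)$. Knowing $\nu$ is thus equivalent to knowing $\gamma$ modulo $y^\ell$.

Replace $z$ by $z-\gamma_1xy$, so that $\gamma_1=0$. Applying (1) to $z$ and to $xz-\gamma_2y^2$ gives $\gamma_2\ne0$ and $\gamma_3\ne0$. The only graded coordinate changes preserving these normalizations are rescalings, and with them we arrange $\gamma_2=\gamma_3=1$.

If $\ell=4$, this determines $\nu$. Hence $M$ is unique.

If $\ell=5$, the number $\mu=\gamma_2\gamma_4/\gamma_3^2$ is a complete invariant. In the normalized coordinates, at $x=1$,
$$\begin{aligned}
x^2z-xy^2-yz&=(\mu-1)y^4+(\text{terms with }\nu\ge5),\\
xyz-y^3-z^2&=(\mu-2)y^5+(\text{terms with }\nu\ge6).
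\end{aligned}$$
So (1) gives $\mu\ne1,2$.

**Every other value occurs.** In the first chart of $M_\sigma$ put $(x,y,z)=(a_1,a_2,a_3)$ and $\kappa=\sigma/(1-\sigma)$. The first table gives
$$b_3=c_2=\kappa(xz-y^2),\qquad c_3=yz-xb_3 .$$
The functions $y,\ z,\ b_3,\ c_3,\ yc_3-zc_2$ have degrees $2,3,4,5,7$. Up to sign, each is a Plücker coordinate divided by the one indexed by $\{1,2,3\}$. In the second chart that denominator is the local coordinate $a_0$, so all five functions have at most simple poles along $\Delta$. They therefore vanish along $z=\gamma(y)$ to orders at least $1,2,3,4,6$.

The first three conditions say $\gamma=y^2+\gamma_3y^3+\gamma_4y^4+\cdots$. Along this curve,
$$b_3=\kappa\gamma_3y^3+\kappa\gamma_4y^4+\cdots,\qquad c_3=(1-\kappa\gamma_3)y^3+(\gamma_3-\kappa\gamma_4)y^4+\cdots .$$
The last two conditions give $\kappa\gamma_3=1$ and $\gamma_3-\kappa\gamma_4=1$. Hence
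$$\mu=\kappa^2\gamma_4=1-\kappa=\frac{1-2\sigma}{1-\sigma}.$$
This is a bijection $\mathbb C\setminus\{0,1\}\to\mathbb C\setminus\{1,2\}$. Each Kähler manifold of type $5$ is thus equivariantly biholomorphic to exactly one $M_\sigma$.

It remains to prove symplectic uniqueness. This will also place all these complex structures on the same Hamiltonian manifold.

## 5. Extending isomorphisms by a Liouville flow

Let $\lambda$ be an invariant one-form with $d\lambda=\omega$ and $\lambda(X)=H-c$. Its Liouville field $\xi$, defined by $\iota_\xi\omega=\lambda$, is invariant and satisfies $\xi H=H-c$. Its time-$s$ flow multiplies $\lambda$ and $H-c$ by $e^s$.

**Lemma 1** (cf. [KT, Proposition 2.8]). *Let $N$ be a Hamiltonian $S^1$-manifold with proper surjective moment map $H:N\to[c,c')$ and a single fixed point $p$. Then $N$ is isomorphic to the ellipsoid $\{H<c'\}$ in the linear model at $p$.*

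*Proof.* The point $p$ is the minimum, and $N$ is contractible by Morse theory. So $\omega$ has an invariant primitive equal to $\sum\rho_jd\theta_j$ in an equivariant Darboux chart at $p$. In both $N$ and the model, every nonconstant Liouville trajectory comes from $p$ and crosses all levels in $(c,c')$. Extend the chart by intertwining the flows. ∎

For a regular value $t$ of a manifold of type $\ell$, write $Y_t=H^{-1}(t)$ and $Z_t=Y_t/S^1$. By Kirwan surjectivity, $Z_t$ is connected and
$$H^1(Z_t;\mathbb R)=0,\qquad H^2(Z_t;\mathbb R)\text{ is spanned by the reduced class and the Euler class.}\tag{2}$$
A *level map* is an equivariant diffeomorphism between invariant open subsets of regular levels that preserves the restriction of $\omega$.

Consider the model $\mathbb C^3(-1,1,\ell)$ at $p_1$. Put $q=\rho_2+\ell\rho_3$, so that $H=-\ell-\rho_1+q$. Fix $a\in(-\ell,\ell)$. We use a level $b$ and a set $U$ of one of two kinds:

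* **(A)** $b=a$ and $U=\{H\le a,\ \rho_1<\delta\}$.
* **(B)** $b<-\ell$ and $U=\{b-\delta<H\le a,\ q<\delta(H+6)\}$, where $\delta>\dfrac{a+\ell}{a+6}$.

In both cases we require $0<\delta<\min(1,b+6)$. The set $U$ is star-shaped, and $U\cap\{H=b\}$ is connected. Within $\{H\le a\}$, the set $U$ is an open neighbourhood of the compact ellipsoid $N_0=\{z_1=0,\ H\le a\}$. Decreasing $\delta$ slightly gives a set of the same kind with compact closure in $U$.

**Proposition 2.** *Let $M,M'$ have type $\ell$, and let $\chi:U\to M$ and $\chi':U\to M'$ be isomorphisms onto their images. Let $f:Y_b\to Y'_b$ be a level map with $f\chi=\chi'$ on $U\cap\{H=b\}$. Then $f$ extends to an isomorphism*
$$\{-6<H\le a\}\longrightarrow\{-6<H'\le a\}.$$

*Proof.* Put $W=\{H\le a\}\subset M$, $N=\chi(N_0)$ and $r=6-\ell$. On $U\setminus N_0$, the form
$$\lambda_0=(\rho_1-r)\,d\theta_1+\rho_2\,d\theta_2+\rho_3\,d\theta_3$$
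satisfies $d\lambda_0=\omega$ and $\lambda_0(X)=H+6$. Its flow fixes the angles and multiplies $r-\rho_1$, $\rho_2$ and $\rho_3$ by $e^s$. We transport $\lambda_0$ and the coordinates to $M$ by $\chi$.

*Extending $\lambda_0$.* Let $\beta(\rho_1)$ be a cutoff function equal to $1$ near $N$, with compact support in $\chi(U)$. The closed form
$$\hat\omega=\omega+r\,d(\beta\,d\theta_1)$$
extends smoothly over $W$. It satisfies $\iota_X\hat\omega=-d\hat H$, where $\hat H=H+6-r\beta$ vanishes at both $p_0$ and $p_1$. So $\hat\omega$ has integral zero over the gradient sphere joining these points. That sphere generates $H_2(W)$, so $\hat\omega=d\alpha$ with $\alpha$ invariant. The function $\alpha(X)-\hat H$ is constant and vanishes at $p_0$. Hence
$$\lambda=\alpha-r\beta\,d\theta_1$$
satisfies $d\lambda=\omega$ and $\lambda(X)=H+6$ on $W\setminus N$.

The difference $\lambda-\lambda_0$ extends to a smooth closed form on $\chi(U)$, so it is the differential of an invariant function there. Cut this function off and subtract its differential from $\lambda$. After decreasing $\delta$ slightly, $\lambda=\lambda_0$ on $\chi(U)\setminus N$. Construct $\lambda'$ in the same way.

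*Matching the forms on $Y_b$.* The form $f^*\lambda'-\lambda|_{Y_b}$ is closed and basic, and it vanishes on the connected set $Y_b\cap\chi(U)$. By (2) it equals $dh$ for an invariant function $h$ vanishing on that set. After decreasing $\delta$ again, extend $h$ to an invariant function on $W$ vanishing on $\chi(U)$. Replace $\lambda$ by $\lambda+dh$. Now $f^*\lambda'=\lambda|_{Y_b}$.

*Flowing.* Consider the Liouville trajectories in $W\setminus(N\cup\{p_0\})$. Near $N$ the field points towards $N$, so they exist for all negative time. In positive time $H+6$ grows exponentially. Each trajectory therefore ends on $Y_a$, or runs into $N$ from inside $\chi(U)$.

Each trajectory meets $Y_b\cup\chi(U)$ in a nonempty interval. In case (A), this holds because a trajectory that enters $\chi(U)$ stays there until it ends. In case (B), every trajectory crosses $Y_b$, since $H\ge-\ell>b$ on $N$. Moreover, $q/(H+6)$ is constant along the model flow, so a trajectory meeting $\chi(U)$ lies in it whenever $H>b-\delta$.

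The same holds in $M'$. The map $f\cup\chi'\chi^{-1}$ matches these intervals, their time parameters, and the levels at which the trajectories end. It therefore extends uniquely to a bijection
$$\Phi:W\setminus(N\cup\{p_0\})\to W'\setminus(N'\cup\{p'_0\})$$
intertwining the flows. This map is equivariant and preserves $H$.

The trajectories through $Y_b$ and those through $\chi(U)$ form two open sets covering the domain. On each, $\Phi$ is a diffeomorphism onto its image with $\Phi^*\lambda'=\lambda$. For the first set, this is because $\lambda=e^s\lambda|_{Y_b}$ in flow coordinates. For the second, it is because $\chi'\chi^{-1}$ preserves the Liouville forms. Finally, $\chi'\chi^{-1}$ extends $\Phi$ over $N$. ∎

## 6. Adjusting level maps

Fix a regular level $Y$ with quotient $Z$. Let $G(Y)$ be the group of level maps $Y\to Y$, and let $G_0(Y)$ consist of those isotopic to the identity within $G(Y)$.

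A Hamiltonian isotopy of $Z$ lifts to $G_0(Y)$: extend its Hamiltonian invariantly to $M$. The maps $y\mapsto h(y)\cdot y$, with $h$ an invariant real function, also lie in $G_0(Y)$. Conversely, a level map inducing the identity over an open set with $H^1=0$ has this form there. Indeed, slices show that it has this form with $h$ smooth and circle-valued, and $h$ then lifts to $\mathbb R$.

The weights at each fixed point are pairwise coprime. Hence a point with stabilizer $\mathbb Z_m$, $m>1$, lies on an isotropy sphere whose lowest point has weight $m$. Each of the weights $2,3,\ell$ occurs once, and the other two weights at that fixed point are $1$ and $-1$ modulo $m$. So the singular points of $Z$ are isolated, have distinct orders, and have the form
$$\mathbb C^2/\mathbb Z_m,\qquad \zeta\cdot(u,v)=(\zeta u,\zeta^{-1}v).\tag{3}$$

An *exceptional curve* is a symplectic suborbifold $C\subset Z$, homeomorphic to $S^2$, with $c_1(TZ)[C]=1$. In a chart (3) centred on $C$, it is a smooth invariant surface whose tangent plane has weight $\pm1$ modulo $m$.

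In a reduced space of $\mathbb C^3(k_1,k_2,k_3)$ with $k_2,k_3>0$, the curve $\{z_1=0\}$ has Chern number $(k_1+k_2+k_3)/(k_2k_3)$. It is therefore exceptional for both $(-1,1,\ell)$ and $(1,2,3)$.

**Lemma 3.** *Let $\omega_s$, $0\le s\le1$, be a path of symplectic forms on $Z$ starting at the reduced form. Every $\omega_0$-exceptional curve $C_0$ extends to a smooth family of $\omega_s$-exceptional curves $C_s$.*

*Suppose also that $C'$ is $\omega_1$-exceptional, is homologous to $C_0$ over $\mathbb R$, and passes through the same singular points with the same tangent weights. Then we can arrange $C_1=C'$.*

*Proof.* The centralizer of the group (3) in $\mathrm{Sp}(4,\mathbb R)$ is connected, so any two germs of equivariant Darboux charts are isotopic. After pulling back by an isotopy of $Z$, we may thus assume that all $\omega_s$ are standard in fixed balls around the singular points. We may also assume that $C_0$ and $C'$ coincide with the same coordinate axis in each ball they meet.

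Resolve the singularities minimally, using the complex structures of these balls, to get $\tilde Z\to Z$. The exceptional set $R$ consists of chains of $(-2)$-spheres $R_i$ and has negative definite intersection form. The class $c_1(\tilde Z)$ is pulled back from $Z$, because $du\wedge dv$ extends without zeros. As for an ordinary blow-up, each resolved ball has a Kähler form equal to the flat form near its boundary. Inserting these forms in $\omega_s$ gives symplectic forms $\tilde\omega_s$.

Choose $\omega_s$-tame structures $J_s$, standard in the balls, such that $C_0$ is $J_0$-holomorphic and $C'$ is $J_1$-holomorphic. They lift to $\tilde\omega_s$-tame structures. Take the path generic outside the balls for $0<s<1$, and also at $s=1$ if no $C'$ is prescribed. A simple sphere other than an $R_i$ must leave the resolved balls. For these values of $s$ it therefore has $c_1\ge1$.

The proper transform of $C_0$ is an embedded sphere. Its class $A$ satisfies
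$$c_1(A)=1,\qquad A^2=-1,\qquad A\cdot R_i\ge0 .$$
The proper transform of $C'$ has the same real class, since it has the same image in $H_2(Z;\mathbb R)$ and the same intersections with the $R_i$. By (J), an embedded $J_s$-sphere in class $A$ is unique, and it persists smoothly under small changes of $s$.

Consider a Gromov limit of such spheres at a value of $s$ where the path is generic. Since $c_1(A)=1$, exactly one nonconstant component is not contained in $R$, and it is simple. Its class is $A-D$, where $D=\sum n_iR_i$ with $n_i\ge0$. Adjunction gives
$$-1\le(A-D)^2=-1-2A\cdot D+D^2 .$$
Thus $D^2\ge0$, so $D=0$ and the limit is embedded. We obtain a smooth family of embedded spheres for all $s$. By uniqueness, it ends at the transform of $C'$ when $C'$ is prescribed.

By positivity of intersections, each sphere meets the same chains as the initial one. It meets each of them once, transversally, on the same end curve and away from the other curves. Up to interchanging $u$ and $v$, coordinates on $\tilde Z$ there are $(u^m,\,v/u^{m-1})$, and the end curve is the zero set of the first coordinate. The image of the sphere in the chart (3) is therefore
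$$v=u^{m-1}h_s(u^m),$$
with $h_s$ holomorphic and smooth in $s$. So the images form a smooth family of $J_s$-holomorphic suborbifolds, which are exceptional curves. ∎

**Lemma 4.** *Let $C\subset Z$ be a nonsingular point, or an exceptional curve through at most two singular points. Let $\Sigma\subset Y$ be its preimage. Every level map $g$ from a neighbourhood of $\Sigma$ into $Y$ agrees near $\Sigma$ with an element of $G_0(Y)$.*

*Proof.* Let $\bar g$ be the induced symplectic embedding near $C$. We first join its germ to the inclusion through germs of symplectic embeddings. For a point, this is possible because the nonsingular part of $Z$ and $\mathrm{Sp}(4,\mathbb R)$ are connected.

Let $C$ be a curve. Since $g$ preserves $\omega$ and the circle bundle, (2) shows that the exceptional curve $\bar g(C)$ is homologous to $C$. By equivariance, it passes through the same singular points with the same tangent weights. Lemma 3, for the constant path of forms, gives embeddings $e_s:C\to Z$ with symplectic images, from the inclusion to a parametrization of $\bar g(C)$.

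By (S) we may assume $e_1=\bar g|_C$. By Moser's argument on $C$ we may assume that every $e_s$ is symplectic. Cover the $e_s$ by isomorphisms of symplectic normal bundles, starting at the identity. The automorphism group of the normal bundle retracts onto $C^\infty(C,S^1)$, which is connected. So the last isomorphism can be taken to be $d\bar g$. The symplectic neighbourhood theorem with parameters now gives the required path of germs.

In both cases $H^1(C)=0$, so the path is generated by Hamiltonians defined near the moving image of $C$. Cut them off and lift the resulting isotopy to $Y$. Near $\Sigma$, its endpoint differs from $g$ by a map $y\mapsto h(y)\cdot y$. Cutting off $h$ finishes the proof. ∎

**Corollary 5.** *If $-6<t<-\ell$, then $G(Y_t)=G_0(Y_t)$.*

*Proof.* By Lemma 1, $Y_t$ is a level of $\mathbb C^3(1,2,3)$. Let $C\subset Z_t$ be the exceptional curve $\{z_1=0\}$. By Lemma 4, it suffices to treat $g\in G(Y_t)$ equal to the identity near the preimage of $C$.

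The slice $z_1>0$ identifies $Z_t\setminus C$ symplectically with the ellipsoid $\{2\rho_2+3\rho_3<t+6\}$. By (G), the map induced by $g$ is Hamiltonian. After composing with a lifted Hamiltonian isotopy, $g$ induces the identity on $Z_t$, and so lies in $G_0(Y_t)$. ∎

For symplectomorphism groups of weighted projective planes in general, see [V]. Our last lemma is a standard patching argument.

**Lemma 6.** *Let $g$ be an automorphism of a regular collar $K=\{t-\varepsilon<H\le t\}$ with $g|_{Y_t}\in G_0(Y_t)$. Some automorphism of $K$ equals $g$ near $Y_t$ and the identity near the other end.*

*Proof.* Write $K=Y_t\times(-\varepsilon,0]$ equivariantly, with $H=t+\tau$ and $g(y,\tau)=(g^\tau(y),\tau)$. Scaling $\tau$ in $g^\tau$ joins $g$ to $g^0\times\mathrm{id}$, and the hypothesis joins this map to the identity. We get a path $g_s$ of equivariant $H$-preserving diffeomorphisms from the identity to $g$, all restricting to level maps on $Y_t$.

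The forms $g_s^*\omega$ and $\omega$ have the same moment map and the same restriction to $Y_t$. Their convex combinations are therefore nondegenerate near $Y_t$. Integration in $\tau$ gives a basic primitive of their difference, which is zero for $s=0,1$. Because the primitive is basic, Moser's flow preserves $H$. It corrects $g_s$ to a path of automorphisms of a thinner collar with the same endpoints.

By (2), this path is generated by invariant Hamiltonians. Multiply them by a cutoff function of $H$ equal to $1$ near $t$. The resulting flow preserves $H$, and its time-one map is as required. ∎

## 7. Symplectic uniqueness

Let $M$ and $M'$ have type $\ell$, normalized as in §2.

**Step 1: an isomorphism just past one critical level.** Choose equivariant Darboux charts $\chi,\chi'$ at $p_1,p'_1$. Fix $b<-\ell$ so close to $-\ell$ that both are defined near the disc $\{z_2=z_3=0,\ H\ge b\}$. The boundary $O$ of this disc is a free orbit.

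Lemma 1 provides a level map $f:Y_b\to Y'_b$. By Lemma 4, applied to $f^{-1}\chi'\chi^{-1}$, we may assume $f\chi=\chi'$ near $O$ in the level $b$. Choose $\delta$ small, and then $a>-\ell$ sufficiently close to $-\ell$. Case (B) of Proposition 2 applies and gives an isomorphism over $(-6,a]$.

We use this conclusion for the reversed actions. It yields a number $c\in(-\ell,\ell)$ and an isomorphism
$$\varphi:\{c\le H<6\}\to\{c\le H'<6\}.$$

**Step 2: a hypersurface through $p_1$.** Now fix $a$ and $a_+$ with $c<a<a_+<\ell$. For $t$ slightly above $-\ell$, the hypersurface $\{z_1=0\}$ in a Darboux chart at $p_1$ gives exceptional curves $C_t\subset Z_t$, each through one singular point.

Identify the subsequent reduced spaces by an invariant gradient flow, and use Lemma 3 to continue this family up to $t=a_+$. Being symplectic is an open condition, so a small reparametrization makes the family smooth at the junction.

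Let $N$ be the union of $p_1$ and the preimages of the $C_t$ for $t<a_+$. It is a smooth invariant four-dimensional submanifold. It is symplectic because it is standard near $p_1$, while elsewhere $H|_N$ is a submersion with symplectic reduced spaces $C_t$.

By Lemma 1, $N$ is isomorphic to an ellipsoid in $\mathbb C^2(1,\ell)$. It is thus equivariantly contractible, so its normal bundle is the trivial bundle of weight $-1$. For small $\delta$, the equivariant symplectic neighbourhood theorem gives an isomorphism $\chi$ from the set $U$ of case (A) onto its image in $M$. Construct $\chi':U\to M'$ in the same way.

**Step 3: extension to the bottom.** Apply Lemma 4 to $\varphi^{-1}\chi'\chi^{-1}$ near $N\cap Y_a$. After decreasing $\delta$, we get $k\in G_0(Y_a)$ such that the level map $f=\varphi k$ satisfies $f\chi=\chi'$ on $U\cap\{H=a\}$. By case (A) of Proposition 2, $f$ extends to an isomorphism
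$$\Phi:\{-6<H\le a\}\to\{-6<H'\le a\}.$$
On a collar below $Y_a$, the automorphism $\Phi^{-1}\varphi$ restricts to $k^{-1}\in G_0(Y_a)$. Lemma 6 therefore patches $\Phi$ and $\varphi$ to an isomorphism
$$\Psi:M\setminus\{p_0,p_3\}\to M'\setminus\{p'_0,p'_3\}.$$

**Step 4: the extrema.** Let $\psi$ be an isomorphism between neighbourhoods of $p_0$ and $p'_0$. On a level close to $-6$, the map $\psi^{-1}\Psi$ lies in $G_0$ by Corollary 5. By Lemma 6 we can change $\Psi$ below that level so that it equals $\psi$ near $p_0$. It then extends over $p_0$. The same argument for the reversed actions extends it over $p_3$.

Thus $M$ and $M'$ are equivariantly symplectomorphic. Together with §§3–4, this proves the Theorem. ∎
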